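\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\TP}{\mathsf{TP}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\EXP}{\textnormal{EXPTIME}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\minus}{\mathsf{neg}}
\newcommand{\pump}{\mathsf{pump}}
\newcommand{\ramp}{\mathsf{ramp}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\val}{\mathsf{val}}
\DeclareMathOperator{\sgn}{sgn}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Guarantees Can Compute:\\ The Exact Complexity of Beyond Worst-Case Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Beyond worst-case synthesis asks for one strategy that clears a first threshold against every adversary and clears a second one in expectation against a given stochastic adversary. Bruy\`ere, Filiot, Randour and Raskin proved that, for the mean-payoff, this combination is no harder than the worst-case requirement alone. They left open the exact complexity for the shortest path, as well as the case of other value functions. We settle the problem for the three classical value functions that accumulate weights. For the shortest path it is EXPTIME-complete. For the total-payoff it is undecidable, and so it is for the shortest path once negative weights are allowed. For the discounted sum with a rational factor $\lambda$, it is EXPTIME-complete if $1/\lambda$ is an integer and undecidable otherwise. All lower bounds use perfect information, a single weight function shared by the two requirements, and a memoryless stochastic model with full support. They hold with or without the restriction to finite-memory strategies.
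\end{abstract}

\section{Introduction}

\smallskip\noindent\textbf{Two requirements.} A controller on a weighted graph can be judged by its worst outcome, as in a two-player game, or by its average outcome, as in a Markov decision process (MDP). The \emph{beyond worst-case} (BWC) problem of Bruy\`ere, Filiot, Randour and Raskin~\cite{BFRR} imposes a threshold of each kind on the same strategy. For the mean-payoff, they reduced it in polynomial time to mean-payoff games. Given the recently announced polynomial-time algorithm for these games~\cite{OpenAI,Comin}, that case is now in P. For the shortest path, they gave a pseudo-polynomial algorithm and a reduction showing NP-hardness, and in fact PP-hardness.

\smallskip\noindent\textbf{What does the combination cost in general?} The mean-payoff forgets every finite prefix of a play. Time, money and energy are not forgotten: what has been spent determines which risks can still be taken. The classical value functions with this feature are the shortest path, the total-payoff and the discounted sum. Each has memoryless optimal worst-case strategies, so one could hope that BWC synthesis only requires keeping track of a sum. We show that no general synthesis procedure exists. The interaction of the two requirements can simulate arbitrary computations. Table~\ref{tab} gives the resulting classification.

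\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l||c|}
\hline
\multicolumn{2}{|c||}{value function} & BWC problem\\
\hline\hline
\multicolumn{2}{|l||}{~mean-payoff} & P~\cite{BFRR,OpenAI}\\
\hline
~shortest path~ & ~positive weights & ~\textbf{EXPTIME-complete} (Thm.~\ref{thm:sp})~\\
\cline{2-3}
 & ~integer weights & \textbf{undecidable} (Thm.~\ref{thm:tp})\\
\hline
\multicolumn{2}{|l||}{~total-payoff} & \textbf{undecidable} (Thm.~\ref{thm:tp})\\
\hline
~discounted sum~ & ~$1/\lambda$ an integer & \textbf{EXPTIME-complete} (Thm.~\ref{thm:ds})\\
\cline{2-3}
 & ~any other rational $\lambda$~ & \textbf{undecidable} (Thm.~\ref{thm:ds})\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Complexity of the BWC problem. Bold entries are established here, except for the upper bound for the shortest path, which is from~\cite{BFRR}.}
\label{tab}
\end{table}

\smallskip\noindent\textbf{Example.} The mechanism is visible in a variant of an example from~\cite{BFRR}. A courier may take a road that costs $10$ minutes. Before doing so, he may repeatedly try a shortcut that costs $1$ minute and succeeds with probability $1/2$. If he must surely arrive in less than $t+11$ minutes, he can afford $t$ attempts. His optimal expected time satisfies $E_0=10$ and $E_{t+1}=1+E_t/2$. The guarantee thus acts as a \emph{clock}, and the optimal expectation follows a recurrence driven by this clock. With several states and choices, the recurrence becomes a system of maxima of averages. We make such a system compute, and we arrange for its answer to be readable from one rational threshold.

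\smallskip\noindent\textbf{Contributions.} First, the BWC problem is undecidable for the total-payoff, already with weights in $\{-1,0,1\}$ (Thm.~\ref{thm:tp}). The restriction to positive weights in the shortest path problem of~\cite{BFRR} is therefore essential. Second, with positive weights the problem is $\EXP$-complete (Thm.~\ref{thm:sp}). This closes the gap left in~\cite{BFRR} and excludes a polynomial-time algorithm unconditionally. Third, we determine the complexity for every rational discount factor (Thm.~\ref{thm:ds}). In particular, the problem is undecidable for every rational factor strictly between $1/2$ and $1$. In the undecidable cases, no computable function bounds the memory that a controller needs (Cor.~\ref{cor:mem}).

\smallskip\noindent\textbf{Related work.} The BWC framework has been extended to multi-dimensional mean-payoff~\cite{CR}, parity~\cite{BRR,DG} and window objectives~\cite{GG}, with decidability results in each case. Approximation algorithms are known for the expected discounted sum under a sure bound~\cite{CNPRZ} and for the expected mean-payoff under a sure energy constraint~\cite{BKN}. To our knowledge, the decidability of the exact BWC problem was unknown for the total-payoff and the discounted sum, and the bounds of~\cite{BFRR} were the best ones stated for the shortest path.

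The closest techniques are the following. Piribauer and Baier~\cite{PB} encode \emph{linear} recurrences in the optimal values of an MDP, viewed as functions of the accumulated weight. They deduce that several threshold problems are at least as hard as the Positivity problem for such recurrences. We borrow this point of view and use nonlinear recurrences to reach undecidability. Balaji et al.~\cite{BKNPS} prove that finding an optimal action in a finite-horizon MDP is $\EXP$-complete. They eliminate subtraction by adding a common offset to all values, as we do. An offset disappears when two actions are compared, but not when a value is compared with a threshold. Controlling it exactly is the main work in our reductions. Haase and Kiefer~\cite{HK} obtain PSPACE and $\EXP$ lower bounds for the related problem of maximizing the probability of a constraint on the accumulated cost. Finally, the special role of integral $1/\lambda$ is familiar from discounted-sum automata~\cite{BH}.

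\smallskip\noindent\textbf{Structure of the paper.} Sect.~\ref{sec:prelim} fixes notation. Sect.~\ref{sec:bwc} recalls the problem and introduces a normal form shared by all reductions. Sects.~\ref{sec:tp}, \ref{sec:sp} and~\ref{sec:ds} treat the total-payoff, the shortest path and the discounted sum.

\section{Preliminaries}
\label{sec:prelim}

\smallskip\noindent\textbf{Games.} A \emph{game} is a finite directed graph without dead ends. Its states are divided between two players, $\Pone$ and $\Ptwo$, and its edges carry integer weights written in binary. A \emph{play} is an infinite path from a given initial state. We allow parallel edges. They can be removed, without changing lengths or weights of paths, by recording in each state the edge through which it was entered. Our constructions also use rational weights. Multiplying all weights and thresholds by a common denominator makes them integers.

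\smallskip\noindent\textbf{Strategies.} A \emph{strategy} of a player assigns a distribution over outgoing edges to each finite path ending in one of his states. It is \emph{pure} if it never randomizes, \emph{finite-memory} if it is computed by a finite Moore machine, and \emph{memoryless} if it depends only on the current state. A play is \emph{consistent} with a strategy if each edge chosen by that player had positive probability. A \emph{stochastic model} is a finite-memory strategy of $\Ptwo$ with rational probabilities. It has \emph{full support} if it gives positive probability to every available edge.

\smallskip\noindent\textbf{Value functions.} Let a play have weights $w_0,w_1,\dots$ Its \emph{total-payoff} and its \emph{discounted sum}, for a rational $\lambda\in(0,1)$, are
\[
\TP=\liminf_{n\to\infty}\sum_{i<n}w_i
\qquad\text{and}\qquad
\DS_\lambda=\sum_{i\ge0}\lambda^iw_i .
\]
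Given a set of target states, the \emph{truncated sum} $\TS$ is the sum of the weights up to the first visit to a target, and $+\infty$ if there is none. It is a cost, and minimizing it is the \emph{shortest path} problem. We write $[\varphi]$ for $1$ if $\varphi$ holds and $0$ otherwise.

\section{Beyond Worst-Case Synthesis}
\label{sec:bwc}

\begin{definition}[\cite{BFRR}]
An instance of the \emph{BWC problem} for a value function $f$ consists of a game, an initial state, a stochastic model and rationals $\mu,\nu$. The question is whether $\Pone$ has a finite-memory strategy such that
\begin{itemize}
\item[(a)] $f>\mu$ on every play consistent with it, and
\item[(b)] the expectation of $f$ against the stochastic model is greater than $\nu$.
\end{itemize}
For $f=\TS$, both inequalities are reversed.
\end{definition}

\smallskip\noindent\textbf{Budget processes.} Requirements (a) and (b) concern the same weights. Our first step separates them: (a) becomes a set of guards on a budget, and (b) becomes an unrelated reward.

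\begin{definition}
Let $\beta\ge1$ be rational and let $\theta=1/(2\beta)$. A \emph{budget process} with multiplier $\beta$ has finitely many \emph{locations}, each with finitely many \emph{actions}. An action $a$ has a rational \emph{guard} $c_a\ge0$ and a rational \emph{reward} $r_a$. It is either an \emph{exit} or a \emph{move}. A move carries a finite rational distribution over pairs $(d,q')$, where $q'$ is a location and $d\ge-\beta c_a$ is a rational \emph{update}. Every location has an exit with guard $0$.
\end{definition}

A \emph{configuration} $(q,x)$ consists of a location and a rational \emph{budget} $x>0$. An action $a$ of $q$ is \emph{enabled} if $x>c_a$. An exit ends the run. A move draws $(d,q')$ and leads to $(q',\beta x+d)$, whose budget is again positive.

A \emph{policy} chooses enabled actions $a_0,a_1,\dots$, possibly using the history and randomness, and earns $\E\sum_i\theta^ir_{a_i}$. Let $U(q,x)$ be the supremum of what a policy can earn from $(q,x)$. This is a countable discounted MDP with bounded rewards and finite action sets. By the standard theory~\cite[Ch.~6]{Put}, $U$ is the unique bounded solution of
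\begin{equation}
\label{eq:bell}
U(q,x)=\max_{a\text{ enabled}}
\begin{cases}
r_a&\text{if $a$ is an exit,}\\
r_a+\theta\,\E\,U(q',\beta x+d)&\text{if $a$ is a move,}
\end{cases}
\end{equation}
and always choosing a maximizing action is optimal. Cutting such a policy off after $n$ actions with an exit of guard $0$ loses $O(\theta^n)$.

\begin{lemma}
\label{lem:sim}
Let $\lambda\in(0,1]$ be rational. Consider a budget process with multiplier $\beta=\lambda^{-2}$, a configuration $(q_0,x_0)$ and a rational $\rho$. The question whether $U(q_0,x_0)>\rho$ reduces in polynomial time to the BWC problem
\begin{itemize}
\item[(i)] for $\DS_\lambda$, if $\lambda<1$;
\item[(ii)] for $\TP$, and for $\TS$ with integer weights, if $\lambda=1$;
\item[(iii)] for $\TS$ with positive weights, if $\lambda=1$ and all updates are at most $-2$.
\end{itemize}
The stochastic model is memoryless and has full support. The answer is the same for pure finite-memory strategies and for arbitrary strategies.
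\end{lemma}

\begin{proof}
We first treat $\DS_\lambda$ and $\TP$ together. For a move $a$, let $\bar d_a$ be its expected update. Define
\[
g_a=\begin{cases}
\beta(C+r_a+c_a)&\text{if $a$ is an exit,}\\
(2\beta-1)C+2\beta r_a+\beta c_a-\bar d_a&\text{if $a$ is a move.}
\end{cases}
\]
Choose $C$ so that all $g_a$ are positive, and then choose $R>\max_ag_a$.

The states of $\Pone$ are the locations, and the states of $\Ptwo$ are the actions. There is also a target $\bot$ with a loop of weight $0$. The other edges are as follows.
\begin{itemize}
\item Each location has an edge of weight $0$ to each of its actions.
\item Each action $a$ has two edges to $\bot$: a \emph{low} edge of weight $-\lambda\beta c_a$ and a \emph{high} edge of weight $\lambda(R-\beta c_a)$.
\item For each pair $(d,q')$ in the support of a move $a$, there is an edge of weight $\lambda d$ from $a$ to $q'$.
\end{itemize}
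At a move, the stochastic model follows the distribution of the move with probability $1/2$ and goes to $\bot$ otherwise. At an exit, it goes to $\bot$. Given that it goes to $\bot$, it takes the high edge with probability $g_a/R$. The initial state is $q_0$, and the thresholds are $\mu=-x_0$ and $\nu=C+\rho$.

\emph{Worst case.} A \emph{round} consists of two edges, and rounds are numbered from $0$. If the second edge of round $i$ has weight $\lambda e$, the round contributes $\beta^{-(i+1)}e$ to the payoff. By induction, if the first $i$ rounds lead to a location, they contribute $\mu+\beta^{-i}x_i$ in total, where $x_i$ is the budget obtained from $x_0$ by the corresponding updates. If $\Pone$ now chooses $a$, the low edge ends the play with payoff $\mu+\beta^{-i}(x_i-c_a)$. This exceeds $\mu$ exactly when $a$ is enabled, and the high edge gives more. Hence every strategy satisfying (a) chooses only enabled actions, and so defines a policy. Conversely, a pure policy that exits within a bounded number of rounds defines a pure finite-memory strategy satisfying (a).

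\emph{Expectation.} Suppose that round $i$ is played with action $a$. By the choice of $g_a$, its expected contribution is $\beta^{-i}(r_a+C)$ for an exit and $\beta^{-i}(r_a+(1-\theta)C)$ for a move. A history of $i$ moves is $2^{-i}$ times as likely in the game as in the budget process. In particular, the number of rounds has a geometric tail and the payoff is integrable. Since $2^{-i}\beta^{-i}=\theta^i$, the expected payoff equals
\[
\E\sum_i\theta^i\Big(r_{a_i}+C-\theta C\,[a_i\text{ is a move}]\Big)=C+\E\sum_i\theta^ir_{a_i},
\]
where the expectations are taken in the budget process.

Therefore any strategy satisfying (a) and (b) shows that $U(q_0,x_0)>\rho$. Conversely, if $U(q_0,x_0)>\rho$, an optimal policy cut off sufficiently late gives a pure finite-memory strategy satisfying both.

\emph{Truncated sum.} Let $\lambda=1$. The argument evaluated only plays that reach $\bot$, so it applies to $\TS$ after negating weights and thresholds. For (iii), use instead cost $1$ on edges leaving locations, cost $-d-1$ on continuing edges, cost $c_a+R+1$ on low edges, cost $c_a+1$ on high edges, and cost $1$ on the loop. All costs are positive. A play that reaches $\bot$ and had total-payoff $p$ now costs $R+2-p$. The thresholds $R+2-\mu$ and $R+2-\nu$ complete the reduction.
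\end{proof}

\section{Total-Payoff Value Function}
\label{sec:tp}

\begin{theorem}
\label{thm:tp}
The BWC problem is undecidable for the total-payoff and for the shortest path with integer weights. This holds already for weights in $\{-1,0,1\}$.
\end{theorem}

\subsection{The approach in a nutshell}

An \emph{averaging recurrence} has a finite set $X$ of variables, an initial vector $v_0\in\mathbb{Q}^X$ and, for each $q\in X$, a finite nonempty set $D(q)$ of rational distributions over $X$. It defines
\[
v_{t+1}(q)=\max_{\delta\in D(q)}\ \sum_{q'\in X}\delta(q')\,v_t(q').
\]
A budget that allows exactly $t$ more moves lets a budget process evaluate $v_t$. We therefore want an averaging recurrence in which one variable becomes positive exactly when a given machine halts.

Averages and maxima are monotone. To subtract, we store each quantity $\xi$ twice, as $z+\xi$ and $z-\xi$, with an offset $z$ common to all variables. A maximum can then perform a test, but each successful test raises the offset. If left alone, the offset would record the whole computation and hide the halting signal. We therefore \emph{pay for each test in advance}. The simulation is organized so that the time of the next successful test is determined by the data at hand. We lower the offset by exactly the amount that this test will restore.

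\subsection{Averaging recurrences simulate counter machines}

\smallskip\noindent\textbf{Arithmetic form.} We use Conway's encoding~\cite{Con} of a two-counter machine started with empty counters, whose halting problem is undecidable~\cite{Min}. Give each instruction $j$ its own prime $p_j\ge5$, and let $P=6\prod_jp_j$. Encode instruction $j$ with counter values $c_1,c_2$ by the integer $n=p_j2^{c_1}3^{c_2}$.

The residue $r=n\bmod P$ determines the instruction and tells which counters are zero. One step of the machine therefore multiplies $n$ by a positive rational $a_r$ that depends only on $r$, and $Pa_r$ is an integer. Put $a_r=1$ for the residues of the halting instruction and for unused residues. We obtain positive integers
\[
n_0,\ n_1,\ \dots\qquad\text{with}\qquad n_{k+1}=a_{(n_k\bmod P)}\,n_k,
\]
and a set $H$ of residues such that the machine halts if and only if $n_k\bmod P\in H$ for some $k$.

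\begin{lemma}
\label{lem:rec}
From a two-counter machine one can compute an averaging recurrence with a variable $h$ such that:
\begin{itemize}
\item[(i)] $|v_0(q)|\le2$ for all $q$, $v_0(h)=0$, and $v_t(h)\ge0$ for all $t$;
\item[(ii)] if the machine does not halt, then $v_t(h)=0$ for all $t$;
\item[(iii)] if it halts, then $v_t(h)>0$ for all sufficiently large $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B=2^P$, and let $K\ge37B$ be a power of $B$. All $B^{a_r}$ and $K^{a_r}$ are integers.

\emph{A piecewise linear system.} Divide time into consecutive phases of lengths $n_0,n_1,\dots$ Suppose that the current phase has length $n$ and that $j$ of its steps have been made, where $0\le j<n$. The \emph{state vector} $\xi$ has the coordinates
\[
\iota=1,\qquad y=B^{-(n-1-j)},\qquad
e_r=[\,j+1\equiv r \!\!\pmod P\,],\qquad y_r=B^{-a_rj},\qquad u_r=K^{-a_rj},
\]
for all residues $r$, and one more coordinate $\eta$. The latter is $1$ if the length of some completed phase has its residue in $H$, and $0$ otherwise. All coordinates lie in $[0,1]$. Before the last step of a phase we have $y=1$, and $e_r=1$ exactly for $r=n\bmod P$. Before every other step we have $y\le1/2$.

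A step that is not the last of its phase applies the linear map $L$ given by
\[
\iota'=\iota,\quad \eta'=\eta,\quad y'=By,\quad e'_s=e_{s-1},\quad y'_s=B^{-a_s}y_s,\quad u'_s=K^{-a_s}u_s,
\]
with indices modulo $P$. A last step with $e_r=1$ starts a phase of length $n'=a_rn$. It applies the linear map $L_r$ given by
\[
\iota'=y'_s=u'_s=\iota,\quad e'_s=[s=1]\,\iota,\quad y'=B^{1-a_r}y_r,\quad
\eta'=\begin{cases}\iota&\text{if }r\in H,\\ \eta&\text{otherwise.}\end{cases}
\]
Indeed, $j=n-1$ at that step, so $B^{1-a_r}y_r=B^{-(n'-1)}$. In all these maps, each output coordinate is one input coordinate times a factor in $[0,B]$.

\emph{The offset.} Put $z=-2B\,K^{-(n-j)}$, so that $-1<z<0$. At a step that is not the last, the new offset is $z'=Kz$. At a last step with $e_r=1$, we have
\begin{equation}
\label{eq:off}
Kz=-2B\qquad\text{and}\qquad z'=-2B\,K^{-n'}=-2B\,K^{-a_r}u_r .
\end{equation}

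\emph{One step as a maximum.} Let $X_0$ be the set of linear functionals consisting of the coordinates of $\xi$, their negatives, and the zero functional. For $\ell\in X_0$ and each residue $r$, define the linear forms
\begin{align*}
\varphi_\ell(\xi)&=\ell(L\xi),\\
\varphi_{\ell,r}(\xi)&=\ell(L_r\xi)+2B\iota-2BK^{-a_r}u_r-8B(\iota-y)-8B(\iota-e_r).
\end{align*}
We claim that every step, from $(\xi,z)$ to $(\xi',z')$, satisfies
\begin{equation}
\label{eq:step}
z'+\ell(\xi')=Kz+\max\Big\{\varphi_\ell(\xi),\ \max_r\varphi_{\ell,r}(\xi)\Big\}.
\end{equation}
Note first that if $y\le1/2$ or $e_r=0$, then $\varphi_{\ell,r}(\xi)\le B+2B-4B=-B$.

At a step that is not the last, this bound applies to every $r$, whereas $\varphi_\ell(\xi)=\ell(\xi')\ge-1$. The maximum is thus $\ell(\xi')$, and $z'=Kz$ gives \eqref{eq:step}.

At a last step with $e_r=1$, Eq.~\eqref{eq:off} gives
\[
\varphi_{\ell,r}(\xi)=\ell(\xi')+2B+z'\ge2B-2\ge B\ge\varphi_\ell(\xi).
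\]
The forms for the other residues are at most $-B$. The maximum is thus $\ell(\xi')+2B+z'$, and $Kz=-2B$ gives \eqref{eq:step}.

\emph{The recurrence.} Take $X_0$ as a set of variables, with $v_0(\ell)=z+\ell(\xi)$ for the initial $z$ and $\xi$. In each of the forms $\varphi=\sum_i\gamma_i\xi_i$ above, we have $\sum_i|\gamma_i|\le37B\le K$. Associate with $\varphi$ the distribution $\delta_\varphi$ that puts mass $|\gamma_i|/K$ on the functional $\xi\mapsto\sgn(\gamma_i)\,\xi_i$, for each $i$, and the remaining mass on the zero functional. Then
\[
\sum_{\ell'\in X_0}\delta_\varphi(\ell')\,\big(z+\ell'(\xi)\big)=\frac{Kz+\varphi(\xi)}{K}.
\]
Let $D(\ell)$ consist of the distributions associated with $\varphi_\ell$ and with all $\varphi_{\ell,r}$. By \eqref{eq:step} and induction,
\[
v_t(\ell)=K^{-t}\big(z+\ell(\xi)\big),
\]
where $z$ and $\xi$ are taken at time $t$. Since $-1<z<0$, the variable of the coordinate $\eta$ is negative while $\eta=0$. It is positive from the moment $\eta$ becomes $1$, which happens if and only if the machine halts.

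Finally, add two variables $\nil$ and $h$ with initial value $0$, and with $v_{t+1}(\nil)=v_t(\nil)$ and $v_{t+1}(h)=\max\{v_t(\eta),v_t(\nil)\}$. Properties (i)--(iii) follow.
\end{proof}

\subsection{Undecidability of the decision problem}

We run the recurrence of Lemma~\ref{lem:rec} for a random number of steps. The following observation ensures that leaving early never helps.

\begin{lemma}
\label{lem:wait}
Suppose that all moves of a budget process have reward $0$, and that all exits with guard $0$ have rewards in $[-8,-4]$. Then these exits can be omitted from \eqref{eq:bell} whenever a move is enabled.
\end{lemma}

\begin{proof}
We have $U\ge-8$ everywhere. An enabled move is therefore worth at least $-8\theta\ge-4$.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:tp}]
Take the recurrence of Lemma~\ref{lem:rec}, with variables $X$. We build a budget process with $\beta=1$, hence $\theta=1/2$, and with locations $X\cup\{\pump\}$. Put $v_0(\pump)=0$. All moves have reward $0$.
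\begin{itemize}
\item Each location $q$ has an exit with guard $0$ and reward $v_0(q)-6$.
\item For $q\in X$ and $\delta\in D(q)$, there is a move with guard $1$ and update $-1$ that draws the next location from $\delta$.
\item The location $\pump$ has one move, with guard $0$ and update $+1$. It leads to $\pump$ or to $h$, each with probability $1/2$.
\end{itemize}
At $(q,1)$ with $q\in X$, only the exit is enabled. By Lemma~\ref{lem:wait} and induction on $t$,
\[
U(q,t+1)=2^{-t}\big(v_t(q)-6\big)\qquad(q\in X,\ t\ge0).
\]
From $(\pump,1)$, the location $h$ is first entered after $t\ge1$ moves with probability $2^{-t}$, and the budget is then $t+1$. Using Lemma~\ref{lem:wait} again,
\[
U(\pump,1)=\sum_{t\ge1}8^{-t}\big(v_t(h)-6\big)=-\frac67+\sum_{t\ge1}8^{-t}v_t(h).
\]
This exceeds $-6/7$ if and only if the machine halts. Lemma~\ref{lem:sim}(ii) gives undecidability.

Subdividing edges brings all weights into $\{-1,0,1\}$. It preserves the payoff of every play that reaches $\bot$, so the proof of Lemma~\ref{lem:sim} still applies.
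\end{proof}

\section{Truncated Sum Value Function - Shortest Path Problem}
\label{sec:sp}

With positive weights the budget only decreases, and the problem is decidable. The algorithm of~\cite{BFRR} runs in time polynomial in the input size and in the value of $\mu$, hence in exponential time. We prove the matching lower bound.

\begin{theorem}
\label{thm:sp}
The BWC problem for the shortest path with positive weights is $\EXP$-complete.
\end{theorem}

We evaluate the computation table of a Turing machine, with the budget encoding a row and a column. There are two difficulties. First, guards only test the budget from below, so the first row cannot be described without adding an offset. We choose an offset that cancels by symmetry. Second, the penalty for leaving early used in Sect.~\ref{sec:tp} would now require a threshold with exponentially many digits. We replace it by a reward that is exactly linear in the number of remaining rows.

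\subsection{A recurrence for computation tables}

Fix a language in $\EXP$ and an input word. In polynomial time one can construct a deterministic Turing machine and a number $T=2^n$, written in binary, with the following properties. The machine starts on a blank two-way infinite tape with its head on cell $0$, and first writes the input word. Let $\cell(t,i)$ be the content of cell $i$ at time $t$, including the control state if the head is there. These contents belong to a set $\Gamma$ of polynomial size, and
\[
\cell(t+1,i)=F\big(\cell(t,i-1),\cell(t,i),\cell(t,i+1)\big)
\]
for an explicit map $F$. The word is in the language if and only if $\cell(T,0)$ is a distinguished content $\acc$. Note that $\cell(0,i)$ depends only on whether $i=0$.

Let $Y=\Gamma\cup\{\minus,\nil\}$. Each $q\in Y$ has one or more \emph{options}. Every option draws a direction $j\in\{-1,0,1\}$ uniformly and then draws a successor $q'\in Y$.
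\begin{itemize}
\item For each triple with $F(\gamma_{-1},\gamma_0,\gamma_1)=\gamma$, the element $\gamma$ has an option whose successor is $\gamma_j$ with probability $3/5$ and $\minus$ with probability $2/5$.
\item Each element of $\Gamma\cup\{\nil\}$ has an option whose successor is $\nil$.
\item The only option of $\minus$ has successor $\minus$ with probability $1/5$ and $\nil$ with probability $4/5$.
\end{itemize}
Put $w_0(\gamma,i)=[\cell(0,i)=\gamma]$, $w_0(\minus,i)=-1$ and $w_0(\nil,i)=0$. Let $w_{t+1}(q,i)$ be the maximum of $\E\,w_t(q',i+j)$ over the options of $q$.

\begin{lemma}
\label{lem:tab}
For all $t\ge0$ and all $i$, we have $w_t(\gamma,i)=5^{-t}[\cell(t,i)=\gamma]$, $w_t(\minus,i)=-5^{-t}$ and $w_t(\nil,i)=0$.
\end{lemma}

\begin{proof}
We use induction on $t$. The cases of $\minus$ and $\nil$ are immediate. The option of a triple is worth $5^{-(t+1)}(k-2)$, where $k$ is the number of directions $j$ with $\gamma_j=\cell(t,i+j)$. This equals $5^{-(t+1)}$ for the true triple and is at most $0$ for every other triple. The true triple gives an option of $\gamma$ exactly when $\cell(t+1,i)=\gamma$. The option leading to $\nil$ is worth $0$.
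\end{proof}

\subsection{EXPTIME-hardness of the decision problem}

\begin{proof}[of Theorem~\ref{thm:sp}]
Let $\beta=1$, $\theta=1/2$, $N=2T+1$ and $Z=4TN$. Encode row $t$ and column $i$, where $0\le t\le T$ and $|i|\le T-t$, by the budget
\[
x(t,i)=Z+tN+i .
\]
For every integer $k$ and every $|i|\le T$, we have $Z+kN+i>Z+T$ if and only if $k\ge1$. The locations are the elements of $Y$ together with $\ramp_0,\dots,\ramp_n$.

\emph{The ramp.} Each $\ramp_k$ has an exit with guard $0$ and reward $0$. For $k<n$, it has one move, with guard $TN+2$ and reward $0$. This move leads to $\ramp_{k+1}$ with update $-2$ or $-2-2^kN$, each with probability $1/2$. The location $\ramp_n$ has a second exit, with guard $Z+T-2(n+1)$ and reward $12T^2$.

Start from $(\ramp_0,x(t,i)-2)$. Since $n+1\le T$, the budget stays at least $Z-TN-3T>TN+2$, so all these moves are enabled. Taking them is optimal, because no reward on the ramp is negative. At $\ramp_n$ the budget is $Z+(t-u)N+i-2(n+1)$, with $u$ uniform in $\{0,\dots,T-1\}$. The second exit is enabled if and only if $u<t$, which has probability $t/T$. Since $\theta^n=1/T$,
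\begin{equation}
\label{eq:ramp}
U\big(\ramp_0,x(t,i)-2\big)=12\,t .
\end{equation}

\emph{The table.} Each $q\in Y$ has three exits, indexed by $s=-1,0,1$. Their guards are $0$, $Z-1$ and $Z$ respectively, and their rewards are $w_0(q,s)+s$. For each of its options, $q$ also has a move with guard $Z+T$ and reward $1$. With probability $1/2$, this move goes to $\ramp_0$ with update $-2$. Otherwise it draws $(j,q')$ according to the option and goes to $q'$ with update $-N+j$. Every update is at most $-2$ and at least minus the guard of its move.

Let $o_t(i)=\E\,\sgn(i+J_1+\dots+J_t)$, where the $J_k$ are independent and uniform in $\{-1,0,1\}$. We claim that, for $q\in Y$,
\begin{equation}
\label{eq:table}
U\big(q,x(t,i)\big)=4t+4^{-t}\big(w_t(q,i)+o_t(i)\big).
\end{equation}
For $t=0$, no move is enabled, and exit $s$ is enabled exactly when $s\le\sgn(i)$. The rewards of the exits are nondecreasing in $s$, because $w_0(q,\cdot)$ varies by at most $1$. As $w_0(q,i)=w_0(q,\sgn i)$, Eq.~\eqref{eq:table} holds.

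For $t\ge1$, all moves of $q$ are enabled. By \eqref{eq:ramp} and the induction hypothesis, the move of an option is worth
\[
1+\frac14\cdot12t+\frac14\Big(4(t-1)+4^{-(t-1)}\,\E\big(w_{t-1}(q',i+j)+o_{t-1}(i+j)\big)\Big).
\]
The direction $j$ is uniform under every option, so $\E\,o_{t-1}(i+j)=o_t(i)$. The best move is therefore worth the right-hand side of \eqref{eq:table}. This is at least $7/2$, whereas no exit of $q$ pays more than $2$. The claim follows.

By symmetry, $o_T(0)=0$. Lemma~\ref{lem:tab} now gives
\[
U\big(\acc,x(T,0)\big)=4T+20^{-T}\,[\cell(T,0)=\acc].
\]
The budget process, the initial budget and the threshold $\rho=4T$ all have polynomial size. Lemma~\ref{lem:sim}(iii) concludes the proof.
\end{proof}

\section{Discounted Sum Value Function}
\label{sec:ds}

\begin{theorem}
\label{thm:ds}
Fix a rational $\lambda\in(0,1)$. The BWC problem for $\DS_\lambda$ is $\EXP$-complete if $1/\lambda$ is an integer, and undecidable otherwise.
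\end{theorem}

Throughout this section, $\beta=\lambda^{-2}$. It is an integer exactly when $1/\lambda$ is. In both reductions we write the budget as $x=x^*+\varepsilon$ for a constant $x^*$, and we call $\varepsilon$ the \emph{deviation}. The change $\varepsilon\mapsto\beta\varepsilon+k$ is realized by the update $d=k-(\beta-1)x^*$.

\subsection{Undecidability when $1/\lambda$ is not an integer}

A small deviation that is repeatedly multiplied by $\beta$ takes a long time to become large, so it can serve as a clock. We first show that arbitrarily small deviations can be reached. The argument is the usual pigeonhole principle for expansions in non-integer bases, see for instance~\cite{EK}. Write $\beta=p/p'$ in lowest terms, with $p'\ge2$.

\begin{lemma}
\label{lem:small}
For every $\alpha>0$ there is a sequence $0=\varepsilon_0,\varepsilon_1,\dots,\varepsilon_m$ in $[-1,1]$ such that $-\alpha<\varepsilon_m<0$ and each $\varepsilon_{i+1}-\beta\varepsilon_i$ is an integer of absolute value at most $\beta+1$.
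\end{lemma}

\begin{proof}
Let $s_i=0$ for $i\le0$, let $s_1=1$, and let $s_{i+1}$ be the fractional part of $\beta s_i$ for $i\ge1$. All $s_i$ lie in $[0,1]$, and all $s_{i+1}-\beta s_i$ are integers. By induction, for $i\ge1$ the number $s_i$ is an integer coprime to $p'$ divided by $(p')^{i-1}$. These numbers are therefore pairwise distinct.

Hence there are $1\le l<m$ with $0<|s_m-s_l|<\alpha$. Put $\varepsilon_i=\pm(s_i-s_{i-m+l})$, with one common sign chosen so that $\varepsilon_m<0$. Then $\varepsilon_0=0$, all $\varepsilon_i$ lie in $[-1,1]$, and each $\varepsilon_{i+1}-\beta\varepsilon_i$ is an integer of absolute value at most $1+\beta$.
\end{proof}

We will set the clock by a random walk. We have no formula for the distribution of its duration, so the penalty for leaving cannot be summed as in Sect.~\ref{sec:tp}. We cancel it instead with an equal bonus on the positive side.

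\begin{lemma}
\label{lem:undec}
If $1/\lambda$ is not an integer, the BWC problem for $\DS_\lambda$ is undecidable.
\end{lemma}

\begin{proof}
Let $A=1+1/(p'+1)$, $M=\lceil\beta\rceil+1$ and $x^*=\beta A+M$. Take the recurrence of Lemma~\ref{lem:rec}. The locations are $X\cup\{\pump\}$, and we put $v_0(\pump)=0$.
\begin{itemize}
\item Each location $q$ has an exit with guard $0$ and reward $v_0(q)-6$. It has a second exit with reward $6$, enabled when $\varepsilon>A$.
\item Every move has reward $0$ and is enabled when $\varepsilon>-A$.
\item For $q\in X$ and $\delta\in D(q)$, there is a move that applies $\varepsilon\mapsto\beta\varepsilon$ and draws the next location from $\delta$.
\item The only move of $\pump$ applies $\varepsilon\mapsto\beta\varepsilon+k$, with $k$ uniform in $\{-M,\dots,M\}$. Independently of $k$, it leads to $\pump$ or to $h$, each with probability $1/2$.
\end{itemize}
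The guard of a move is $c=x^*-A\ge0$, and the choice of $x^*$ ensures $d\ge-\beta c$ for all updates. We start at $\pump$ with deviation $0$, and we write $U$ as a function of the deviation. All reachable deviations lie in $\mathbb{Z}[1/p']$, so none of them equals $\pm A$.

If $\varepsilon<-A$, only the first exit is enabled, and $U(q,\varepsilon)=v_0(q)-6$. If $\varepsilon>A$, then $U(q,\varepsilon)=6$, because no run earns more. If $|\varepsilon|<A$, a move is optimal by Lemma~\ref{lem:wait}.

For $\varepsilon\ne0$, let $t(\varepsilon)$ be the least $t\ge0$ with $\beta^t|\varepsilon|>A$. By induction on $t(\varepsilon)$, for all $q\in X$,
\[
U(q,\varepsilon)=6\,\sgn(\varepsilon)\,\theta^{t(\varepsilon)}+[\varepsilon<0]\;\theta^{t(\varepsilon)}\,v_{t(\varepsilon)}(q).
\]
Moreover $U(q,0)=0$ for $q\in X$, since an optimal policy then moves forever. Thus $U(h,\cdot)$ is the sum of an odd function and of the nonnegative function $G$ given by $G(\varepsilon)=\theta^{t(\varepsilon)}v_{t(\varepsilon)}(h)$ for $\varepsilon<0$ and $G(\varepsilon)=0$ otherwise.

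From $(\pump,0)$, repeat the move of $\pump$ until the first time $\tau$ at which the location is $h$ or $|\varepsilon|>A$. This time is almost surely finite. For $|\varepsilon|>A$ we have $U(\pump,\varepsilon)=U(h,\varepsilon)$, because $v_0(\pump)=v_0(h)=0$. The pairs $(\tau,\varepsilon_\tau)$ and $(\tau,-\varepsilon_\tau)$ have the same distribution, so the odd part cancels:
\[
U(\pump,0)=\E\big(\theta^\tau U(h,\varepsilon_\tau)\big)=\E\big(\theta^\tau G(\varepsilon_\tau)\big).
\]
If the machine does not halt, then $G=0$ and this value is $0$. If it halts, then $G$ is positive on some interval $(-\alpha,0)$. By Lemma~\ref{lem:small}, $\varepsilon_\tau$ lies in that interval with positive probability, so the value is positive. Lemma~\ref{lem:sim}(i) with $\rho=0$ concludes the proof.
\end{proof}

\subsection{EXPTIME-completeness when $1/\lambda$ is an integer}

\begin{lemma}
\label{lem:upper}
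If $1/\lambda$ is an integer, the BWC problem for $\DS_\lambda$ is in $\EXP$.
\end{lemma}

\begin{proof}
As in~\cite{BFRR}, a product with the Moore machine makes the stochastic model memoryless. Let $\val(s)$ be the value of the two-player discounted game from state $s$. Both players have pure memoryless optimal strategies~\cite{ZP}, so these values can be computed in exponential time.

To a prefix of length $i$ with discounted sum $\Sigma$, attach the number $x=\lambda^{-i}(\Sigma-\mu)$. It starts at $-\mu$, and an edge of weight $w$ changes it to $(x+w)/\lambda$. It therefore remains a multiple of $1/b$, where $b$ is the denominator of $\mu$.

Call a pair $(s,x)$ \emph{safe} if $x+\val(s)>0$. A strategy satisfying (a) reaches only safe pairs, since otherwise $\Ptwo$ could continue optimally and hold the payoff to at most $\mu$. By the optimality equations, all successors of a safe pair of $\Ptwo$ are safe, and a safe pair of $\Pone$ has a safe successor. The safe pairs thus form an MDP. If the initial pair is not safe, the answer is negative.

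Let $W$ be the largest absolute weight and let $V=W/(1-\lambda)$. Safe pairs satisfy $x>-V$. Every pair with $x>V$ is safe, and its successors again satisfy $x>V$. Merging the values above $V$ gives an MDP of exponential size. Its optimal expected discounted sum $E^*$ is computable in exponential time by linear programming.

No strategy satisfying (a) has expectation above $E^*$. Conversely, follow an optimal strategy of this MDP for $i$ steps, and then switch to an optimal worst-case strategy. This uses finite memory. It satisfies (a), because the pair reached at the switch is safe. Its expectation tends to $E^*$ as $i$ grows. The answer is thus positive if and only if $E^*>\nu$.
\end{proof}

For the lower bound, we use the digits of the budget as a queue. A guard stops $\Pone$ from overstating the front digit, and a reward deters him from understating it. This reward is again paid for in advance, at the time the digit is written.

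\begin{lemma}
\label{lem:lower}
If $1/\lambda$ is an integer, the BWC problem for $\DS_\lambda$ is $\EXP$-hard.
\end{lemma}

\begin{proof}
Here $\beta\ge4$ and $\theta\le1/8$.

\emph{A queue process.} Consider a finite control equipped with a queue of $m$ bits from $\{-1,1\}$. At each step it removes the front bit and selects one of the choices available for that bit in its current control state. At least one choice is available for each bit. A choice has a reward in $[-1,1]$, and it draws the next control state and a bit to append. Rewards are discounted by $\theta$.

Such a process, of polynomial size, can evaluate the recurrence of Lemma~\ref{lem:tab}. It keeps $q\in Y$ in its control and the numbers $t$ and $i+T$ in binary in its queue, starting from $q=\acc$, $t=T$ and $i=0$. One pass of $m$ steps tests whether $t=0$ and whether $i=0$. If $t>0$, a second pass selects an option of $q$, draws $(j,q')$, and replaces $(q,t,i)$ by $(q',t-1,i+j)$. If $t=0$, the next step collects $w_0(q,i)$, and the process then idles forever. All other rewards are $0$. The optimal value is
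\[
Q=\theta^{2mT+m}\,w_T(\acc,0),
\]
which is positive if the input word is accepted and zero otherwise.

\emph{Its implementation.} Let $x^*=\beta+2$. Encode the queue $b_0\dots b_{m-1}$, whose front is $b_0$, by the deviation $\varepsilon=\sum_{k<m}b_k\beta^{-k-1}$. Then $|\varepsilon|<1$ and $\sgn(\varepsilon)=b_0$.

The locations are the control states. For each \emph{claimed} front bit $\hat b$ and each choice available for $\hat b$, with reward $r$ and appended bit $b'$, there is one move. It is enabled when $\varepsilon>0$ if $\hat b=1$, and when $\varepsilon>-1$ if $\hat b=-1$. Its effect and reward are
\[
\varepsilon\mapsto\beta\varepsilon-\hat b+b'\beta^{-m}
\qquad\text{and}\qquad
r+2\hat b-2\theta^m\,\E\,b'.
\]
The choice of $x^*$ ensures the required lower bound on updates. Each location also has an exit with guard $0$ and reward $-10$.

As long as all claims are true, the encoding is maintained and the true claim is enabled. The first false claim can only be $\hat b=-1$ when the front bit is $1$. It gives a deviation of at least $\frac23+1-\frac14>1$, and the deviation then stays above $1$. A move is thus enabled in every reachable configuration. It is worth at least $-5-10\theta>-10$, so we may restrict attention to policies that never exit.

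Let $b_0,b_1,\dots$ be the initial bits followed by the appended ones, so that step $k$ appends $b_{k+m}$. Let $\hat b_k$ and $r_k$ be the claim and the reward of the queue process at step $k$. A policy earns
\[
\rho+\E\sum_{k\ge0}\theta^k\big(r_k+2(\hat b_k-b_k)\big),
\qquad\text{where}\quad\rho=2\sum_{k<m}\theta^kb_k .
\]
If the first false claim occurs at step $k$, the terms from $k$ onwards sum to at most
\[
\theta^k\Big(-4+\frac{1+4\theta}{1-\theta}\Big)\le-\frac{16}7\,\theta^k .
\]
Under any truthful continuation they sum to at least $-\frac87\theta^k$. False claims therefore never help, and the value of the budget process is $\rho+Q$. The number $\rho$ has polynomial size, so Lemma~\ref{lem:sim}(i) concludes the proof.
\end{proof}

Theorem~\ref{thm:ds} follows from Lemmas~\ref{lem:undec}, \ref{lem:upper} and~\ref{lem:lower}.

\subsection{Memory requirements}

\begin{corollary}
\label{cor:mem}
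Consider $\TP$, or $\DS_\lambda$ where $1/\lambda$ is not an integer. No computable function of the instance bounds the memory needed to satisfy a positive instance of the BWC problem.
\end{corollary}

\begin{proof}
Such a bound would let us decide the instances produced by Lemma~\ref{lem:sim}. Enumerate the update functions of Moore machines up to that size, together with the supports of their output distributions. Requirement (a) depends only on these data. It is a threshold question on a finite one-player graph, hence decidable.

In these instances $\bot$ is reached with probability at least $1/2$ in every round. The expectation is therefore a continuous rational function of the output probabilities. Whether it exceeds $\nu$ for some probabilities with the given supports is decidable in the first-order theory of the reals. As the inequality is strict, rational probabilities then suffice. This contradicts the proofs of Theorem~\ref{thm:tp} and Lemma~\ref{lem:undec}.
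\end{proof}

\section{Conclusion}

For the mean-payoff, adding an expectation requirement to a worst-case guarantee does not change the complexity~\cite{BFRR}. For the classical accumulating value functions it changes it drastically. The guarantee supplies a clock, and optimizing the expectation performs one step of computation per tick. When only exponentially many budgets matter, as for positive costs or integral $1/\lambda$, the problem is $\EXP$-complete. In the remaining cases the clock can run arbitrarily long, and the problem is undecidable.

Our lower bounds concern exact comparison with the expectation threshold. They do not rule out efficient approximation of the optimal expectation under an exact guarantee, and they show that approximation as in~\cite{CNPRZ} cannot be replaced by an exact procedure. Theorem~\ref{thm:sp} uses weights written in binary. We have not determined the complexity of the shortest path problem when the weights are unary and the thresholds are binary.

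\begin{thebibliography}{99}

\bibitem{BKNPS}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.A.~P\'erez, and M.~Shirmohammadi.
On the complexity of value iteration. In \emph{Proc. of ICALP}, 2019.

\bibitem{BRR}
R.~Berthon, M.~Randour, and J.-F.~Raskin.
Threshold constraints with guarantees for parity objectives in Markov decision processes. In \emph{Proc. of ICALP}, 2017.

\bibitem{BH}
U.~Boker and T.A.~Henzinger.
Exact and approximate determinization of discounted-sum automata. \emph{Logical Methods in Computer Science}, 10(1), 2014.

\bibitem{BKN}
T.~Br\'azdil, A.~Ku\v{c}era, and P.~Novotn\'y.
Optimizing the expected mean payoff in energy Markov decision processes. In \emph{Proc. of ATVA}, 2016.

\bibitem{BFRR}
V.~Bruy\`ere, E.~Filiot, M.~Randour, and J.-F.~Raskin.
Meet your expectations with guarantees: Beyond worst-case synthesis in quantitative games. arXiv:1309.5439. Conference version in \emph{Proc. of STACS}, 2014.

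\bibitem{CNPRZ}
K.~Chatterjee, P.~Novotn\'y, G.A.~P\'erez, J.-F.~Raskin, and D.~\v{Z}ikeli\'c.
Optimizing expectation with guarantees in POMDPs. In \emph{Proc. of AAAI}, 2017.

\bibitem{CR}
L.~Clemente and J.-F.~Raskin.
Multidimensional beyond worst-case and almost-sure problems for mean-payoff objectives. In \emph{Proc. of LICS}, 2015.

\bibitem{Comin}
C.~Comin.
Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.

\bibitem{Con}
J.H.~Conway.
Unpredictable iterations. In \emph{Proc. of the Number Theory Conference}, Boulder, pages 49--52, 1972.

\bibitem{DG}
L.~Doyen and S.~Guha.
Algorithm and strategy construction for sure-almost-sure stochastic parity games. arXiv:2601.03381, 2026.

\bibitem{EK}
P.~Erd\H{o}s and V.~Komornik.
Developments in non-integer bases. \emph{Acta Mathematica Hungarica}, 79:57--83, 1998.

\bibitem{GG}
P.~Gaba and S.~Guha.
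Beyond-worst-case synthesis for window mean payoff in Markov decision processes. arXiv:2605.12191, 2026.

\bibitem{HK}
C.~Haase and S.~Kiefer.
The odds of staying on budget. In \emph{Proc. of ICALP}, 2015.

\bibitem{Min}
M.L.~Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{OpenAI}
OpenAI.
Strongly polynomial linear programming. Preprint, 2026. Theorem~11, as reported in~\cite{Comin}.

\bibitem{PB}
J.~Piribauer and C.~Baier.
Positivity-hardness results on Markov decision processes. \emph{TheoretiCS}, 3, 2024.

\bibitem{Put}
M.L.~Puterman.
\emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}. Wiley, 1994.

\bibitem{ZP}
U.~Zwick and M.~Paterson.
The complexity of mean payoff games on graphs. \emph{Theoretical Computer Science}, 158:343--359, 1996.

\end{thebibliography}

\end{document}
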